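\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qtn}[thm]{Question}

\newcommand{\MF}{\mathcal{MF}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Flip-graphs of surfaces with many punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a compact surface $\Sigma$ with marked points, orientable or not, and add $p$ labelled punctures to it. Up to homeomorphism, the triangulations of the resulting surface are the vertices of a finite graph $\MF(\Sigma^p)$ whose edges are flips. For orientable surfaces, the diameter of this graph has order $p\log p$ by results of Sleator, Tarjan, and Thurston and of Disarlo and Parlier, whose upper and lower bounds differ by a constant factor. We prove that, for every $\Sigma$, the diameter is asymptotic to $(p\log p)/h_\Sigma$, where $h_\Sigma$ is the exponential growth rate of the balls whose radius is a large multiple of $p$. The lower bound given by counting is therefore asymptotically exact. We also show that every ball keeps growing at rate $h_\Sigma$ until it has the size of the whole graph on the logarithmic scale, and that almost all pairs of triangulations are asymptotically at maximal distance.
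\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

Let $\Sigma$ be a compact connected surface, orientable or not, together with a finite non-empty set $\mathcal{P}$ of marked points that meets every boundary component. When the boundary is non-empty, $\Sigma$ is a filling surface in the sense of \cite{PPP,PP17}, but we allow closed surfaces as well. A \emph{triangulation} of $\Sigma$ is a family of non-crossing arcs between marked points, taken up to isotopy, that cuts $\Sigma$ into triangles and has every marked point as a vertex. Loops and multiple arcs are allowed, and we assume that $\Sigma$ has a triangulation. An arc that bounds two distinct triangles can be \emph{flipped}, that is, exchanged for the other diagonal of the quadrilateral they form. Triangulations and flips are the vertices and edges of the \emph{flip-graph} $\mathcal{F}(\Sigma)$, which is connected (see \cite{Hatcher} and the references in \cite{PPP}).

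Let $\mathrm{Mod}(\Sigma)$ be the group of isotopy classes of the homeomorphisms that fix $\mathcal{P}$ and the boundary pointwise, and that preserve the orientation if there is one. The \emph{modular flip-graph}
$$
\MF(\Sigma)=\mathcal{F}(\Sigma)/\mathrm{Mod}(\Sigma)
$$
is a finite graph that plays the role of a moduli space. A basic problem is to find how its diameter behaves as the surface becomes large.

A surface can grow through its boundary points, its punctures, or its genus. If the topology is fixed and one boundary component carries $n$ marked points, the diameter has order $n$, and much is known about the leading constant $c_\Sigma$. It equals $2$ for a disk \cite{Pournin,STT88}, and it is computed or bounded for other orientable surfaces in \cite{PP17,PP18} and for non-orientable surfaces in \cite{PPP}.

In the other two directions the diameter is superlinear and, as far as we know, only its order of magnitude has been determined. Sleator, Tarjan, and Thurston \cite{STT92} proved in 1992 that it has order $p\log p$ for a sphere with $p$ labelled punctures (see also \cite{GUW}). Disarlo and Parlier \cite{DP} showed that for an orientable surface of genus $g$ with $p$ labelled punctures, it lies between two constant multiples of $g\log(g+1)+p\log(p+1)$. The lower bounds come from counting the triangulations in a ball, and the upper bounds from recursive constructions that are unrelated to this count.

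We show that for punctures, counting gives the exact asymptotics. Denote by $\Sigma^p$ the surface obtained by adding to $\Sigma$ interior marked points labelled $1$ to $p$. From now on, the word \emph{puncture} refers to these $p$ points. Let $B(T,r)$ be the ball of center $T$ and radius $r$ in $\MF(\Sigma^p)$ and, for a positive integer $x$, set
$$
b_p(r)=\max_T|B(T,r)|\qquad\mbox{and}\qquad\beta_\Sigma(x)=\limsup_{p\to\infty}\frac{\log b_p(xp)}{p}.
$$
Logarithms are natural unless a base is shown. The function $\beta_\Sigma$ is finite (see Lemma~\ref{lem.count}), and it is subadditive because $b_p(r+r')\leq b_p(r)b_p(r')$ for integers $r$ and $r'$. We can therefore define the \emph{local growth rate}
\begin{equation}\label{eq.h}
h_\Sigma=\lim_{x\to\infty}\frac{\beta_\Sigma(x)}{x}=\inf_{x\geq1}\frac{\beta_\Sigma(x)}{x}.
\end{equation}

This number only involves paths of length linear in $p$, issued from the most favorable triangulations, for the most favorable values of $p$. Our main result is that it nevertheless determines the diameter.

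\begin{thm}\label{thm.diam}
For every surface $\Sigma$,
$$
\lim_{p\to\infty}\frac{\diam(\MF(\Sigma^p))}{p\log p}=\frac{1}{h_\Sigma}.
$$
Moreover, for every $\varepsilon>0$, the proportion of the vertices of $\MF(\Sigma^p)$ within distance $(1-\varepsilon)(p\log p)/h_\Sigma$ of a vertex $T$ goes to $0$, uniformly in $T$.
\end{thm}

In particular the limit exists, which seems to be new even for the sphere, and the diameter, the radius, and the average distance are asymptotically equal. The logarithm of the number of vertices of $\MF(\Sigma^p)$ is $p\log p+O(p)$, so the diameter is as small as the growth of balls permits. Closed hyperbolic surfaces with the corresponding property were obtained by Budzinski, Curien, and Petri \cite{BCP} from a random construction.

We also determine the size of the balls at all intermediate scales.

\begin{thm}\label{thm.balls}
If $r_p/p$ goes to infinity with $p$ then, uniformly over the vertices $T$ of $\MF(\Sigma^p)$,
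$$
\log|B(T,r_p)|=(1+o(1))\min\{h_\Sigma\,r_p,\;p\log p\}.
$$
\end{thm}

We do not compute $h_\Sigma$, but we bound it independently of $\Sigma$. The upper bound below is the encoding argument of \cite{STT92} (see also \cite{RT}).

\begin{thm}\label{thm.h}
For every surface $\Sigma$,
$$
\frac{\log 2}{2}\leq h_\Sigma\leq\log 8.
$$
Hence $\diam(\MF(\Sigma^p))/(p\log_2p)$ converges to a number between $1/3$ and $2$.
\end{thm}

The main point is the upper bound in Theorem~\ref{thm.diam}. Since $h_\Sigma$ is unknown, we cannot start from an explicit flipping procedure. Instead, we take a single large ball, about which nothing is known except its size, and turn it into a procedure that performs any permutation of the punctures with nearly the same efficiency. The geometric fact that makes this possible is that a matrix of punctures can be transposed with a linear number of flips. As a consequence, applying one permutation to many blocks of punctures costs $O(1)$ flips per puncture, however complicated that permutation is. Meeting a counting bound by sharing the cost of repeated subproblems is an idea from circuit complexity, due to Lupanov \cite{Lupanov} and Uhlig \cite{Uhlig}. We also use the butterfly network \cite{Leighton} and the usual random construction of covering codes \cite{CHLL}.

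Our argument does not apply to handles or cross-caps, and it leaves the following open.

\begin{qtn}
Does $h_\Sigma$ depend on $\Sigma$? Does the diameter of the modular flip-graph of a one-holed surface of genus $g$, divided by $g\log g$, converge?
\end{qtn}

In Section~\ref{sec.2}, we reduce the problem to the study of a length function on symmetric groups and establish three properties of that function. Section~\ref{sec.3} contains the counting estimates. In Section~\ref{sec.4}, we prove a sorting theorem for all the length functions with these three properties. Theorems~\ref{thm.diam} and~\ref{thm.balls} are derived from it in Section~\ref{sec.5}. Theorem~\ref{thm.h}, whose proof does not rely on Sections~\ref{sec.4} and~\ref{sec.5}, is established in Section~\ref{sec.6}.

\section{From triangulations to permutations}\label{sec.2}

We write $[n]$ for $\{1,\ldots,n\}$ and $d$ for the distance in $\MF(\Sigma^p)$. Unless otherwise stated, the constants implied by the notation $O(\cdot)$ depend only on $\Sigma$. The following standard facts will be used repeatedly.

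\begin{lem}\label{lem.pieces}
Cut $\Sigma^p$ along arcs common to two triangulations $T$ and $T'$, and assume that the pieces in which $T$ and $T'$ differ contain at most $k$ triangles in total. Then $d(T,T')$ is bounded by a function of $k$. If these pieces are polygons, then $d(T,T')\leq2k$.
\end{lem}
\begin{proof}
There are finitely many marked surfaces with at most $k$ triangles, and each has a finite connected modular flip-graph. A homeomorphism of a piece that fixes its boundary and marked points extends to $\Sigma^p$ by the identity. This proves the first assertion. In a polygon, one reaches the fan at a given vertex by flipping each diagonal at most once \cite{STT88}, which proves the second.
\end{proof}

Pick a point $v$ in $\mathcal{P}$, on the boundary of $\Sigma$ unless $\Sigma$ is closed. Let $D$ be a disk bounded by a loop at $v$ that contains no other point of $\mathcal{P}$ or of the boundary, and place the $p$ punctures in its interior. Fix a triangulation of the complement of $D$, the same for all $p$. A triangulation of $\Sigma^p$ is \emph{standard} if it extends this one.

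A \emph{tree} is a set of $p$ non-crossing arcs in $D$ that connects $v$ and all the punctures. A \emph{thread} is a tree that forms a path starting at $v$. Fix a thread $\gamma$ that visits the punctures in the order $1,\ldots,p$ and a standard triangulation $T_p$ containing $\gamma$.

The symmetric group $S_p$ acts on $\MF(\Sigma^p)$ by isometries, through the homeomorphisms that permute the punctures and are otherwise as in the definition of $\mathrm{Mod}(\Sigma^p)$. The \emph{length} of $\sigma\in S_p$ is
$$
\ell(\sigma)=d(T_p,\sigma T_p).
$$
It satisfies
\begin{equation}\label{eq.length}
\ell(\id)=0,\qquad\ell(\sigma^{-1})=\ell(\sigma),\qquad\ell(\sigma\tau)\leq\ell(\sigma)+\ell(\tau).
\end{equation}

\begin{lem}\label{lem.trees}
If two standard triangulations contain trees that do not cross each other, then their distance is $O(p)$. A standard triangulation containing a thread that visits the punctures in the order $\sigma(1),\ldots,\sigma(p)$ is at distance $O(p)$ from $\sigma T_p$.
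\end{lem}
\begin{proof}
Cutting $D$ along a tree produces a polygon with $2p+1$ sides. The first assertion follows by going through a standard triangulation that contains both trees and applying Lemma~\ref{lem.pieces} twice. For the second, note that some homeomorphism supported in $D$ sends $\gamma$ to the given thread. The image of $T_p$ under it represents $\sigma T_p$ and contains that thread.
\end{proof}

The next lemma shows that the orbit of $T_p$ captures the geometry of $\MF(\Sigma^p)$ up to an error $O(p)$. For orientable surfaces, it amounts to the linear bound for unlabelled punctures from \cite{DP}. We use the removal of ears from the proof of \cite[Theorem 3.1]{PP17}.

\begin{lem}\label{lem.normal}
Every triangulation of $\Sigma^p$ is at distance $O(p)$ from $\sigma T_p$ for some $\sigma$ in $S_p$.
\end{lem}
\begin{proof}
Suppose that a triangle has a corner at $v$ whose opposite side is an interior arc not incident to $v$. This arc bounds two distinct triangles, and flipping it increases the number of arcs incident to $v$. After $O(p)$ flips there is no such triangle left. The set of triangles with a corner at $v$ is then closed under adjacency, so every interior arc is incident to $v$.

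Choose an arc from $v$ to each puncture and cut the surface along the star formed by these $p$ arcs. Their $2p$ copies form a path in the boundary that starts and ends at copies of $v$ (the same copy when $\Sigma$ is closed). We remove the $2p-1$ inner vertices of that path one at a time. When $k\geq1$ of them remain, the surface has $k+O(1)$ triangles, so one of them, say $z$, belongs to $O(1)$ triangles. The arc that cuts off an ear at $z$ only crosses arcs incident to $z$. By Lemma~\ref{lem.pieces}, it can be introduced with $O(1)$ flips. We discard that ear and continue.

After $O(p)$ flips in total, the triangulation contains a loop at $v$ bounding a disk that contains the star and no other marked point. Up to $\mathrm{Mod}(\Sigma^p)$, we can assume that this disk is $D$. Another $O(1)$ flips make the triangulation standard. Finally, the star does not cross the thread that visits its leaves in their order around $v$, and we conclude by Lemma~\ref{lem.trees}.
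\end{proof}

Given permutations $\sigma_i\in S_{p_i}$, their \emph{direct sum} $\sigma_1\oplus\cdots\oplus\sigma_m$ acts as $\sigma_i$ on the $i$-th of $m$ consecutive intervals of lengths $p_1,\ldots,p_m$. When $p=mN$, write $1,\ldots,p$ row by row in a matrix with $m$ rows and $N$ columns. The permutation that lists these numbers column by column is a \emph{matrix transposition}.

\begin{thm}\label{thm.axioms}
There is a constant $A$, depending only on $\Sigma$, such that the following hold for all $p$ and all $\sigma$ in $S_p$.
\begin{enumerate}
\item[(i)] Split $[p]$ into $m$ intervals and give each interval a key in $[R]$. If the list $\sigma(1),\ldots,\sigma(p)$ is the concatenation of these intervals by increasing key, ties being kept in order, then $\ell(\sigma)\leq Ap+Am\log R$.
\item[(ii)] If $\sigma$ is a matrix transposition, then $\ell(\sigma)\leq Ap$.
\item[(iii)] If $\Sigma$ has non-empty boundary and $\sigma=\sigma_1\oplus\cdots\oplus\sigma_m$, then
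$$
\ell(\sigma)\leq Ap+\sum_{i=1}^m\ell(\sigma_i).
$$
\end{enumerate}
\end{thm}
\begin{proof}
We start with (i). Let $x_1,\ldots,x_m$ be the first punctures of the intervals. For $i<m$, replace the arc of $\gamma$ that arrives at $x_{i+1}$ by an arc from $x_i$ to $x_{i+1}$ running along one side of $\gamma$. We obtain a tree that does not cross $\gamma$. It consists of a path $\alpha$ from $v$ through the points $x_i$ and of a tail hanging from each $x_i$. Surround each non-empty tail by a loop at $x_i$. By Lemma~\ref{lem.trees}, $O(p)$ flips lead from $T_p$ to a standard triangulation that contains this tree and these loops.

Removing from $D$ the small disks bounded by the loops and cutting along $\alpha$ leaves a polygon with at most $3m+1$ sides. Hence $O(m)$ flips suffice to introduce any other simple path $\alpha'$ from $v$ through the points $x_i$ that avoids the small disks and does not cross $\alpha$.

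Draw $\alpha$ as a horizontal segment with $v$ on the left, and let $X$ be a subset of the points $x_i$. Take for $\alpha'$ the path that visits $X$ from left to right using arcs above $\alpha$, turns around the right end of $\alpha$, and visits the other points from right to left using arcs below $\alpha$. Repeating this construction from $\alpha'$ with the same set $X$ restores the order of the points outside $X$. Thus $O(m)$ flips move $X$ to the front of the path while preserving the order within $X$ and within its complement. Doing so for each binary digit of the keys, from the least significant one, sorts the points $x_i$ with $O(m+m\log R)$ flips.

Finally, consider the thread that goes down each tail in turn and returns alongside that tail and the sorted path to the next point $x_i$. It does not cross the final tree and it visits the punctures in the order $\sigma(1),\ldots,\sigma(p)$. Assertion (i) follows from Lemma~\ref{lem.trees}.

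For (ii), draw the punctures as a rectangular grid, with $v$ joined to its upper left corner, so that $\gamma$ reads the rows from left to right and returns between consecutive rows. Consider the tree made of the rows and the first column, and the tree made of the columns and the first row, both completed by the arc from $v$. The first tree does not cross $\gamma$ or the second tree, and the second tree does not cross the thread that reads the columns one after the other. Again, Lemma~\ref{lem.trees} applies.

We turn to (iii), where we can assume that $m\geq2$. Delete the arcs of $\gamma$ between consecutive intervals and join $v$ to the first puncture of each interval by an arc running along one side of $\gamma$. This tree does not cross $\gamma$ and consists of $m$ paths issued from $v$. Surround them by loops at $v$ bounding disks $D_1,\ldots,D_m$, and triangulate $D_i$ as $T_{p_i}$ triangulates $D$. The rest of $D$ is a polygon. Let $U_i$ be a standard triangulation obtained in this way that contains a loop around $D_1\cup\cdots\cup D_j$ for all $j<i$ and a loop around $D_j\cup\cdots\cup D_m$ for all $j>i$. Then $d(T_p,U_i)=O(p)$ and $d(U_i,U_{i+1})=O(1)$.

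Let $\bar\sigma_i\in S_p$ act as $\sigma_i$ on the $i$-th interval and as the identity elsewhere. We claim that
\begin{equation}\label{eq.block}
d(U_i,\bar\sigma_iU_i)\leq\ell(\sigma_i)+O(1).
\end{equation}
In $U_i$, the punctures outside $D_i$ are enclosed in at most two disks attached at $v$, one on each side of $D_i$. Push the boundary arcs incident to $v$ into the surface, across these disks, keeping their endpoints fixed. If $v$ is alone in its boundary component, the same arc is pushed at both ends. The resulting arcs cut off the two disks and leave a copy of $\Sigma^{p_i}$ in which $D_i$ plays the role of $D$. Let $V_i$ be a triangulation that restricts to $T_{p_i}$ in this copy and agrees with $U_i$ in the two disks. Flips in the copy are flips in $\Sigma^p$, and the homeomorphisms of the copy that fix its boundary extend by the identity. Therefore $d(V_i,\bar\sigma_iV_i)\leq\ell(\sigma_i)$. Moreover $U_i$ and $V_i$ agree in $D_i$ and in the two disks, outside of which there are $O(1)$ triangles. Hence $d(U_i,V_i)=O(1)$, and (\ref{eq.block}) follows.

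Since $S_p$ acts by isometries, the consecutive distances in the sequence
$$
T_p,\ U_1,\ \bar\sigma_1U_1,\ \bar\sigma_1U_2,\ \bar\sigma_1\bar\sigma_2U_2,\ \ldots,\ \sigma U_m,\ \sigma T_p
$$
sum to at most $\ell(\sigma_1)+\cdots+\ell(\sigma_m)+O(p)$.
\end{proof}

\section{Far apart triangulations of punctured surfaces}\label{sec.3}

The argument for the following lemma is due to Sleator, Tarjan, and Thurston \cite{STT92}. We include it in order to cover non-orientable surfaces.

\begin{lem}\label{lem.count}
If the triangulations of $\Sigma^p$ have $k$ triangles, then for every integer $r\geq0$,
$$
b_p(r)\leq(r+1)\binom{k+2r}{k}3^k8^r.
$$
In particular, $\log b_p(xp)\leq xp\log8+O(p\log(x+1))$ for all integers $x\geq1$.
\end{lem}
\begin{proof}
It suffices to count the endpoints of the geodesics of length $m\leq r$ from a given triangulation in $\mathcal{F}(\Sigma^p)$. Consider the $k$ initial triangles and the $2m$ triangles created along such a geodesic. Mark each of them with the side whose flip destroys it, or with a star if it survives.

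If two adjacent initial triangles both point to their common arc, then they are destroyed by the same flip. That flip commutes with all the earlier ones, so it can be performed first without changing the marks or the endpoint. Such a pair exists as long as flips remain. We can therefore replay the path by always flipping the first such pair in some fixed order. The endpoint is determined by the list of the $k+2m$ marks, written in the order in which the replay produces the triangles.

This list contains exactly $k$ stars. Once they are placed, there are at most $3^k$ choices for the marks of the initial triangles. There are at most $8$ choices for the marks of the two triangles created by a flip because, along a geodesic, they do not both point to the new arc. Summing over $m$ proves the first bound. The second follows since $k=2p+O(1)$.
\end{proof}

\begin{lem}\label{lem.size}
Each vertex of $\MF(\Sigma^p)$ is equal to $\sigma T_p$ for at most $O(p)$ permutations $\sigma$. The number of vertices of $\MF(\Sigma^p)$ is $\exp(p\log p+O(p))$.
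\end{lem}
\begin{proof}
The action on the punctures of a homeomorphism that preserves $T_p$ is determined by the images of the three corners of one triangle. Hence the stabilizer of $T_p$ in $S_p$ has order $O(p)$, and there are at least $p!/O(p)$ vertices. By Lemmas~\ref{lem.normal} and~\ref{lem.count}, there are at most $p!\,e^{O(p)}$.
\end{proof}

Our lower bounds on distances all come from the following estimate.

\begin{prop}\label{prop.upperball}
For every $\varepsilon>0$, there is an integer $x$ such that for all large enough $p$ and all $r\geq0$,
$$
\log b_p(r)\leq(h_\Sigma+\varepsilon)(r+xp).
$$
\end{prop}
\begin{proof}
Choose $x$ such that $\beta_\Sigma(x)<(h_\Sigma+\varepsilon)x$. For large $p$, we have $\log b_p(xp)\leq(h_\Sigma+\varepsilon)xp$, and $b_p(r)\leq b_p(xp)^{\lceil r/(xp)\rceil}$.
\end{proof}

In the other direction, the definition of $h_\Sigma$ provides large families of short permutations.

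\begin{prop}\label{prop.family}
There is a constant $C$ such that, for every integer $x\geq C$, there exist an integer $K$ and at least $e^{(h_\Sigma x-C)K}$ permutations in $S_K$ of length at most $xK$.
\end{prop}
\begin{proof}
Let $a$ be a positive integer such that the distance in Lemma~\ref{lem.normal} is at most $ap$, and assume that $x>2a$. By (\ref{eq.h}), $\beta_\Sigma(x-2a)\geq h_\Sigma(x-2a)$. Hence, for some $K$, a ball $B(T,(x-2a)K)$ in $\MF(\Sigma^K)$ has at least $e^{(h_\Sigma(x-2a)-1)K}$ vertices. Each of them is within distance $aK$ of some $\sigma T_K$, and by Lemma~\ref{lem.count} a given $\sigma$ serves for at most $e^{O(K)}$ of them. If $\eta T_K$ is within distance $aK$ of $T$, then $\ell(\eta^{-1}\sigma)\leq xK$ for all these permutations $\sigma$.
\end{proof}

\section{Sorting with a given family of permutations}\label{sec.4}

Surfaces play no role in this section. We consider a non-negative function $\ell$, defined on all the groups $S_p$, that satisfies (\ref{eq.length}) and the three inequalities of Theorem~\ref{thm.axioms} with some constant $A$. We refer to these inequalities as (i), (ii), and (iii). Our aim is to prove the following.

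\begin{thm}\label{thm.sort}
Let $F$ be a set of $e^{sK}$ permutations in $S_K$, each of length at most $xK$, where $s\geq1$ is a real number. There is a constant $C$ such that for all $p$ and all $\sigma$ in $S_p$,
$$
\ell(\sigma)\leq\frac{x+100A\log(s+2)}{s}\,p\log p+Cp.
$$
\end{thm}

The set $F$ is fixed for the rest of the section, and we put
$$
\delta=5+\log(s+2).
$$
Permutations act on the right on words by $(u\sigma)_i=u_{\sigma(i)}$. We say that $\sigma$ \emph{sorts} $u$ when $u\sigma$ is non-decreasing.

\begin{defn}
A set $P\subset S_N$ has \emph{rate} at most $a$ if there is a constant $C$ such that $\ell(\sigma_1\oplus\cdots\oplus\sigma_m)\leq amN+C$ for all $m$ and all $\sigma_1,\ldots,\sigma_m$ in $P$.
\end{defn}

By (\ref{eq.length}), if two subsets $P$ and $P'$ of $S_N$ have rates at most $a$ and $a'$, then their product $PP'$ has rate at most $a+a'$.

\begin{lem}\label{lem.rate}
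Every non-empty set $P\subset S_N$ has rate at most
$$
6A+2A\frac{\log|P|}{N}.
$$
\end{lem}
\begin{proof}
The direct sum of $m$ copies of one permutation in $S_N$ is conjugate, by a matrix transposition, to a rearrangement of $N$ intervals of length $m$. By (i) and (ii), its length is at most $3AmN+AN\log N$.

Now consider $\sigma_1,\ldots,\sigma_m$ in $P$. Let $\kappa$ be the permutation that sorts the $m$ intervals of length $N$, with $\sigma_i$ serving as the key of the $i$-th. By (i), $\ell(\kappa)\leq AmN+Am\log|P|$. Conjugating $\sigma_1\oplus\cdots\oplus\sigma_m$ by $\kappa$ gives a direct sum of at most $|P|$ permutations of the form considered above. By (iii), that sum has length at most $4AmN+|P|AN\log N$. Adding $2\ell(\kappa)$ proves the lemma.
\end{proof}

In particular, the rate of a single permutation is bounded independently of $N$. We can thus afford to connect copies of $F$ in an arbitrary pattern. Before doing so, we pass to a subset of $F$ in which the number of available choices is easy to track.

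\begin{lem}\label{lem.regular}
There exist a set $F'\subset F$ of at least $e^{(s+4-\delta)K}$ permutations and non-negative integers $c_1,\ldots,c_K$ of sum at most $(s+1)K$ such that, for each $a\in[K]$, the permutations in $F'$ with prescribed values at $1,\ldots,a-1$ take at most $e^{c_a}$ different values at $a$.
\end{lem}
\begin{proof}
For $\sigma\in F$, let $n_a(\sigma)$ be the number of elements of $F$ that agree with $\sigma$ on $[a]$. Thus $n_0(\sigma)=|F|$ and $n_K(\sigma)=1$. The integers
$$
c_a(\sigma)=\biggl\lceil\log\frac{n_{a-1}(\sigma)}{n_a(\sigma)}\biggr\rceil
$$
are non-negative and sum to at most $(s+1)K$. The number of such vectors is $\binom{\lfloor(s+2)K\rfloor}{K}\leq(e(s+2))^K$. Let $(c_1,\ldots,c_K)$ be the most frequent one and $F'$ the set of permutations that produce it. Then $F'$ has the announced size. Among the elements of $F$ with prescribed values on $[a-1]$, each value at $a$ that occurs in $F'$ accounts for a proportion at least $e^{-c_a}$. Hence there are at most $e^{c_a}$ such values.
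\end{proof}

We now describe the pattern. Fix a positive integer $t$. The \emph{butterfly} is a directed graph whose edges, called \emph{wires}, are the pairs $(i,a)$ with $0\leq i\leq t$ and $a\in[K]^t$. For each $i\in[t]$ and each choice of the coordinates of $a$ other than $a_i$, it has a vertex called a \emph{switch} of layer $i$. The $K$ corresponding wires $(i-1,a)$ enter this switch and the $K$ corresponding wires $(i,a)$ leave it, each through the \emph{slot} numbered $a_i$. The free ends of the wires $(0,a)$ and $(t,a)$ are the \emph{inputs} and the \emph{outputs}. We call $a$ the \emph{address} of the input on the wire $(0,a)$.

Put $L=\lceil s+1\rceil$ and $J=\lceil e^{(s+1)t}\rceil$. As free groups are residually finite, every finite graph has finite covers of arbitrarily large girth. Let $\Gamma$ be a finite cover of the butterfly whose girth, as an undirected graph, exceeds $2L(t+1)$. Denote by $N$ the number of its inputs. Taking disjoint copies if needed, we assume that $N\geq J$. The graph $\Gamma$ inherits layers, slots, and addresses from the butterfly. All addresses occur equally often, and
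\begin{equation}\label{eq.slot}
\mbox{a path from an input of address $a$ enters layer $i$ through slot $a_i$,}
\end{equation}
since the first $i-1$ layers do not alter the $i$-th coordinate.

A \emph{setting} $y$ assigns to each switch an element of $F'$, which matches its incoming slots with its outgoing slots. This decomposes $\Gamma$ into $N$ directed paths from the inputs to the outputs, which we call the $y$-paths. Once the inputs and the outputs are numbered, these paths define a permutation $\pi_y\in S_N$. If the letters of a word $w$ are placed at the inputs and carried along the $y$-paths, then the word read at the outputs is $w\pi_y^{-1}$.

The following lemma is the heart of the proof. When $s$ is large, $\delta t$ is small compared to $\log J$, so on the logarithmic scale the settings produce almost all the words.

\begin{lem}\label{lem.spread}
If $t$ is large enough, then there is a word $w\in[J]^N$ such that, as $y$ ranges over the settings, $w\pi_y^{-1}$ takes at least $J^Ne^{-\delta tN}$ values.
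\end{lem}
\begin{proof}
Choose $w$ uniformly at random. Two settings $y$ and $y'$ produce the same word exactly when $w$ is constant on the cycles of $\rho=\pi_y^{-1}\pi_{y'}$. This has probability $J^{\mathrm{cyc}(\rho)-N}$, where $\mathrm{cyc}(\rho)$ is the number of cycles, fixed points included. We fix $y$ and bound the sum of these probabilities over $y'$.

Let $U(y')$ be the set of inputs that lie in a cycle of $\rho$ of length at most $L$. Then $N-\mathrm{cyc}(\rho)\geq(1-1/L)(N-|U(y')|)$. Since $J^{1-1/L}\geq e^{st}$,
\begin{equation}\label{eq.collision}
J^{\mathrm{cyc}(\rho)-N}\leq e^{-st(N-|U(y')|)}.
\end{equation}

We first show that there are few possibilities for the $y'$-path from an input $u_1$ in $U(y')$. Let $u_1,\ldots,u_m$ be its cycle under $\rho$, where $m\leq L$, and let $P_j$ and $P'_j$ be the $y$-path and the $y'$-path from $u_j$. With indices modulo $m$, the paths $P'_j$ and $P_{j+1}$ end at the same output. Following $P'_1$ forward, $P_2$ backward, $P'_2$ forward, and so on gives a closed walk of length $2m(t+1)$. This is less than the girth, so the wires of that walk form a tree.

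A closed walk in a tree traverses each of its edges in both directions. Hence every wire of $P'_1$ belongs to one of the paths $P_j$. Moreover, two paths in a tree have a connected intersection, so $P'_1$ leaves each $P_j$ at most once. It follows that $P'_1$ exits through the slot prescribed by $y$ at all but at most $L$ of its switches. Recording the layer and the exit slot for these exceptions shows that, given $y$ and $u_1$, there are at most $(tK+1)^L$ possibilities for $P'_1$.

For an input $u$ of address $a$, put $W(u)=c_{a_1}+\cdots+c_{a_t}$. Given a set $U$ of inputs, we claim that the number of settings $y'$ with $U(y')=U$ is at most
\begin{equation}\label{eq.settings}
(tK+1)^{L|U|}\prod_{u\notin U}e^{W(u)}.
\end{equation}
Indeed, first choose the $y'$-paths from the inputs in $U$. Then reveal $y'$ layer by layer and, within each switch, by increasing incoming slot. When we reach a slot of layer $i$, we know from which input $u$ the $y'$-path through it comes. If $u$ is in $U$, the outgoing slot has already been chosen. Otherwise, by (\ref{eq.slot}) and Lemma~\ref{lem.regular}, there are at most $e^{c_{a_i}}$ choices for it, where $a$ is the address of $u$. This proves the claim.

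Combining (\ref{eq.collision}) with (\ref{eq.settings}) and summing over $U$ yields
$$
\sum_{y'}J^{\mathrm{cyc}(\rho)-N}\leq\prod_u\Bigl((tK+1)^L+e^{W(u)-st}\Bigr)\leq\prod_u2(tK+1)^Le^{\max\{W(u)-st,0\}}.
$$
For a uniformly random input $u$, the quantity $W(u)$ is a sum of $t$ independent copies of a bounded variable of mean at most $s+1$. Hence the average of $\max\{W(u)-st,0\}$ is at most $t+O(\sqrt{t})$, where the implied constant depends only on $F$. As $K$ and $L$ do not depend on $t$, the last product is at most $e^{2tN}$ when $t$ is large enough.

Let $Y$ be the number of settings. We have shown that for some word $w$, at most $Ye^{2tN}$ ordered pairs of settings produce equal words. By the Cauchy--Schwarz inequality, at least $Ye^{-2tN}$ different words are produced. There are $tN/K$ switches, so $Y\geq e^{(s+4-\delta)tN}$. Since $J\leq e^{(s+2)t}$, the lemma follows.
\end{proof}

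From now on $t$, $J$, $N$, and $w$ are fixed as in Lemma~\ref{lem.spread}. The missing factor $e^{-\delta tN}$ is made up for with Lemma~\ref{lem.rate}.

\begin{lem}\label{lem.cover}
There is a set $P\subset S_N$ of rate at most $t(x+8A\delta+31A)$ such that every word in $[J]^N$ is sorted by some element of $P$.
\end{lem}
\begin{proof}
Let $\Pi$ be the set of the permutations $\pi_y$. Each $\pi_y$ is an alternating product of $t+1$ permutations that do not depend on $y$ and describe the wires, and of $t$ direct sums of elements of $F$ that describe the layers. By (iii), the set of such direct sums has rate at most $x+A$. By Lemma~\ref{lem.rate}, $\Pi$ has rate at most $t(x+A)+6A(t+1)$.

Let $\Omega$ be the set of all the rearrangements of $w$, and $X\subset\Omega$ the set of the words $w\pi_y^{-1}$. Then
\begin{equation}\label{eq.omega}
J^Ne^{-\delta tN}\leq|X|\leq|\Omega|\leq J^N.
\end{equation}
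For $z\in\Omega$ and a uniformly random $\tau\in S_N$, the word $z\tau$ lies in $X$ with probability at least $e^{-\delta tN}$. Draw $q=\lfloor e^{2\delta tN}\rfloor$ independent such permutations. The expected number of words in $\Omega$ that none of them sends into $X$ is at most $J^N\exp(-qe^{-\delta tN})$. This is less than $1$ because $N\log J\leq(s+2)tN<e^{\delta tN}-1$. Hence there is a set $Q$ of at most $e^{2\delta tN}$ permutations such that each word of $\Omega$ is sent to $w$ by an element of $Q\Pi$.

Let $\tau_0$ sort $w$, and put $w_0=w\tau_0$. Denote by $I_j$ the possibly empty interval on which $w_0$ equals $j$. Let $Z$ be the set of the words obtained from a non-decreasing word in $[J]^N$ by rearranging the letters within each $I_j$.

Every word $u\in[J]^N$ is sent into $Z$ by an element of $Q\Pi\tau_0$. Indeed, write $u=u_0\eta$ with $u_0$ non-decreasing and $\eta\in S_N$. Some $\sigma\in Q\Pi\tau_0$ satisfies $w_0\eta\sigma=w_0$. The permutation $\eta\sigma$ then preserves each $I_j$, so $u\sigma=u_0\eta\sigma$ lies in $Z$.

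Let us bound the size of $Z$. There are at most $2^{N+J}\leq4^N$ non-decreasing words $u_0$. If $u_0$ has $m_j$ different letters in $I_j$, then $m_1+\cdots+m_J\leq2J$. As $|\Omega|$ is the multinomial coefficient $N!/\prod_j|I_j|!$, the multinomial formula and (\ref{eq.omega}) show that $u_0$ contributes at most
$$
\prod_{j=1}^Jm_j^{|I_j|}\leq\frac{(2J)^N}{|\Omega|}\leq2^Ne^{\delta tN}
$$
words to $Z$, with the convention $0^0=1$. Therefore $|Z|\leq8^Ne^{\delta tN}\leq e^{2\delta tN}$.

Let $Q'$ consist of one sorting permutation for each word in $Z$, and take $P=Q\Pi\tau_0Q'$. By Lemma~\ref{lem.rate}, $Q$ and $Q'$ have rate at most $6A+4A\delta t$ and $\{\tau_0\}$ has rate at most $6A$. Adding the four rates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sort}]
We first sort an arbitrary word in $[J]^p$. Split it into $m$ blocks of length $N$ and a remainder of fewer than $N$ letters. On the first $mN$ letters, proceed as follows.

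Sort each block with an element of $P$. At most $4^N$ different blocks then occur, and by (i) a permutation of length at most $3AmN$ brings equal blocks together. View each group of equal blocks as the rows of a matrix and transpose all of these matrices. By (ii) and (iii), this takes a permutation of length at most $2AmN$. Extending the product of these three permutations by the identity on the remainder adds at most $Ap$ to its length.

The word now consists of at most $N4^N+N$ constant intervals, and we sort them using (i). Altogether, the word has been sorted by a permutation of length at most
\begin{equation}\label{eq.pass}
t(x+8A\delta+38A)p+C_0,
\end{equation}
where $C_0$ does not depend on $p$.

Now let $\sigma\in S_p$ with $p\geq2$. It is the only permutation that sorts the word $\sigma^{-1}(1),\ldots,\sigma^{-1}(p)$. Split the set of letters into at most $J$ intervals of length at most $\lceil p/J\rceil$, and sort the word according to the interval each letter belongs to, as above. What remains to be applied is a direct sum of permutations of these intervals, which we treat recursively using (iii). The recursion has depth at most $\lceil\log p/\log J\rceil$ and uses (\ref{eq.pass}) fewer than $p$ times. Hence
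$$
\ell(\sigma)\leq t(x+8A\delta+39A)\,p\,\biggl\lceil\frac{\log p}{\log J}\biggr\rceil+C_0p.
$$
It remains to note that $\log J\geq st$ and $8\delta+39\leq100\log(s+2)$.
\end{proof}

\section{An upper bound on the diameter of $\MF(\Sigma^p)$}\label{sec.5}

We return to the length function of Section~\ref{sec.2}, and we use that $h_\Sigma$ is positive by Theorem~\ref{thm.h}. Since assertion (iii) of Theorem~\ref{thm.axioms} requires a boundary, closed surfaces need a short detour. If $\Sigma$ is closed, let $\widehat\Sigma$ be obtained from it by removing a small open disk away from $\mathcal{P}$ and marking one point on the new boundary component, which we call the \emph{hole}.

\begin{lem}\label{lem.closed}
If $\Sigma$ is closed, then $h_\Sigma\leq h_{\widehat\Sigma}$.
\end{lem}
\begin{proof}
A triangulation of $\Sigma^p$ gives one of $\widehat\Sigma^p$ when we double one of its arcs, place the hole in the resulting bigon, and triangulate that bigon. We say that this arc carries the hole. A flip of any other arc remains a single flip in $\widehat\Sigma^p$. By Lemma~\ref{lem.pieces}, $O(1)$ flips suffice to flip the carrying arc while leaving the hole on the new diagonal, or to move the hole to another side of an adjacent triangle. In particular, the hole can be moved to any arc with $O(p)$ flips.

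Fix a triangulation $T$ of $\Sigma^p$ and a triangulation $\widehat T$ of $\widehat\Sigma^p$ obtained from it. Consider a path of length at most $xp$ from $T$ to some $T'$. Number the arcs of $T$ and let each new arc inherit the number of the arc it replaces. As there are at least $p$ arcs, some number is involved in at most $x$ flips. Move the hole to the arc with that number and follow the path. After at most $xp+O(x)+O(p)$ flips from $\widehat T$, we reach a triangulation obtained from $T'$.

This triangulation, together with the two arcs that bound the bigon, determines $T'$. Hence it arises from $O(p^2)$ vertices $T'$ at most. It follows that $\beta_\Sigma(x)\leq\beta_{\widehat\Sigma}(x+C)$ for an integer $C$ independent of $x$, and (\ref{eq.h}) gives the result.
\end{proof}

\begin{prop}\label{prop.key}
For every surface $\Sigma$ and every $c>1/h_\Sigma$, there is a constant $C$ such that for all $p$,
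\begin{enumerate}
\item[(a)] every permutation in $S_p$ has length at most $cp\log p+Cp$, and
\item[(b)] for every integer $b$ with $2\leq b\leq p$, at least $\exp(p\log b-Cp)$ permutations in $S_p$ have length at most $cp\log b+Cp$.
\end{enumerate}
\end{prop}
\begin{proof}
First assume that $\Sigma$ has non-empty boundary, so that Theorem~\ref{thm.sort} applies to $\ell$. Take for $F$ the family provided by Proposition~\ref{prop.family}. Then $s\geq h_\Sigma x-O(1)$ and, when $x$ is large enough,
$$
\frac{x+100A\log(s+2)}{s}\leq c.
$$
This proves (a). For (b), split $[p]$ into $\lceil p/b\rceil$ intervals whose lengths differ by at most one. These lengths lie between $b/3$ and $b$, so at least $(b/(3e))^p$ permutations preserve every interval. By (a) and assertion (iii) of Theorem~\ref{thm.axioms}, they have the required length once $C$ is increased.

Now assume that $\Sigma$ is closed and, as we may, that $p\geq4$. By Lemma~\ref{lem.closed}, $c>1/h_{\widehat\Sigma}$, so (a) and (b) hold for the length function $\widehat\ell$ of $\widehat\Sigma$. Fill the hole of $\widehat\Sigma^{p-2}$ with a once-punctured disk, and give the labels $p-1$ and $p$ to the two marked points of that disk. This produces $\Sigma^p$, and the base triangulation used to define $\widehat\ell$ extends to a triangulation $V$ of $\Sigma^p$. For $\sigma\in S_{p-2}$, denote by $\bar\sigma\in S_p$ its extension by the identity. Then $d(V,\bar\sigma V)\leq\widehat\ell(\sigma)$. By Lemma~\ref{lem.normal}, $V$ is at distance $O(p)$ from some $\eta T_p$, and therefore
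$$
\ell(\eta^{-1}\bar\sigma\eta)\leq\widehat\ell(\sigma)+O(p).
$$
This gives (b), using $\min\{b,p-2\}$ in place of $b$ for $\widehat\Sigma$. It also gives (a) for the permutations that fix $\eta^{-1}(p-1)$ and $\eta^{-1}(p)$. Any other permutation is the product of one of these with at most two swaps of two elements. A swap rearranges at most five intervals, so its length is $O(p)$ by assertion (i) of Theorem~\ref{thm.axioms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.diam}]
By Lemma~\ref{lem.normal}, any two triangulations are at distance $O(p)$ from vertices $\sigma T_p$ and $\tau T_p$, whose distance is $\ell(\sigma^{-1}\tau)$. Proposition~\ref{prop.key} then shows that
$$
\limsup_{p\to\infty}\frac{\diam(\MF(\Sigma^p))}{p\log p}\leq\frac{1}{h_\Sigma}.
$$
Now let $0<\varepsilon<1$. By Proposition~\ref{prop.upperball}, when $p$ is large, every ball of radius $(1-\varepsilon)(p\log p)/h_\Sigma$ has at most $\exp((1-\varepsilon/2)p\log p)$ vertices. According to Lemma~\ref{lem.size}, this is a vanishing proportion of $\MF(\Sigma^p)$. This proves the second assertion and the matching lower bound on the diameter.
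\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.balls}]
The upper bound follows from Proposition~\ref{prop.upperball} and Lemma~\ref{lem.size}. For the lower bound, fix $c>1/h_\Sigma$. Let $C$ be as in Proposition~\ref{prop.key}, and large enough that every $T$ is within distance $Cp$ of some $\eta T_p$. Put
$$
b=\min\biggl\{p,\biggl\lfloor\exp\biggl(\frac{r_p-2Cp}{cp}\biggr)\biggr\rfloor\biggr\},
$$
which is at least $2$ for large $p$. For each of the permutations $\sigma$ provided by assertion (b) of Proposition~\ref{prop.key}, the vertex $\eta\sigma T_p$ lies in $B(T,r_p)$. By Lemma~\ref{lem.size},
$$
\log|B(T,r_p)|\geq p\log b-O(p)\geq\min\biggl\{\frac{r_p}{c},\,p\log p\biggr\}-O(p),
$$
where the implied constants depend on $\Sigma$ and $c$. The error term is negligible because $r_p/p$ goes to infinity. Letting $c$ decrease to $1/h_\Sigma$ completes the proof.
\end{proof}

\section{Bounds on $h_\Sigma$}\label{sec.6}

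Lemma~\ref{lem.count} gives $\beta_\Sigma(x)\leq x\log8+O(\log(x+1))$, and hence the upper bound in Theorem~\ref{thm.h}. For the lower bound, we describe a way to record one binary choice with two flips.

A \emph{stack} with \emph{poles} $a$ and $b$ consists of distinct punctures $a,b,z_0,\ldots,z_m$, of arcs joining each $z_i$ to both poles, and of triangles $az_{i-1}z_i$ and $bz_{i-1}z_i$ that share an arc $z_{i-1}z_i$ for each $i\in[m]$. It is a disk, or a path when $m=0$. We call $z_1,\ldots,z_m$ its \emph{content} and $z_m$ its \emph{top}.

\begin{lem}\label{lem.stack}
Assume that a triangulation contains a stack with poles $a$ and $b$ and top $z$. Assume also that, for three further punctures $x$, $y$, and $c$, it contains triangles $azx$, $zxy$, $zyb$, and $xyc$, glued to the stack and to each other along their equally named sides. Then the content of the stack can be distributed in any prescribed way between a stack with poles $a$ and $c$ and a stack with poles $c$ and $b$, using two flips per puncture.
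\end{lem}
\begin{proof}
Regard $x$ and $y$ as the tops of the two new stacks, whose contents are initially empty, and let $z'$ be the puncture below $z$. Flip $xy$, which introduces $zc$. If we then flip $zb$, which introduces $z'y$, the puncture $z$ is placed on top of $x$. If instead we flip $za$, which introduces $z'x$, it is placed on top of $y$. In both cases we recover the configuration of the statement, with $z'$ in the role of $z$ and with $z$ in the role of $x$ or $y$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.h}]
Only the lower bound remains to be proven. Fix a positive integer $j$. In this proof, the implied constants may depend on $j$. Start from a triangulation of $\Sigma^p$ with a stack whose content has $m=p-3\cdot2^j$ punctures. Split this stack using Lemma~\ref{lem.stack}, then split each of the two resulting stacks, and so on for $j$ rounds. There are $2^j-1$ splits, and three unused punctures are available for each of them.

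Before each split, the current stacks form a chain in which consecutive stacks share a pole and nothing else. Their complement is therefore connected, and the four triangles required by Lemma~\ref{lem.stack} can be drawn in it. As this complement contains $O(1)$ triangles, Lemma~\ref{lem.pieces} allows us to introduce them with $O(1)$ flips. The whole process takes at most $2jp+O(1)$ flips.

Each of the $2^{jm}$ distributions of the content among the final stacks can be reached in this way. A distribution is determined by the final triangulation together with the location of the $O(1)$ arcs that bound the stacks. Hence at least $2^{jm}/p^{O(1)}$ different vertices of $\MF(\Sigma^p)$ are reached, and
$$
\beta_\Sigma(2j+1)\geq j\log2.
$$
Dividing by $2j+1$ and letting $j$ go to infinity gives $h_\Sigma\geq(\log2)/2$.
\end{proof}

\end{document}
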